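\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\CI}{{\mathcal C}^{\infty}}
\newcommand{\CIc}{{\mathcal C}^{\infty}_{\mathrm c}}
\newcommand{\pa}{\partial}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\maB}{\mathcal B}
\newcommand{\maC}{\mathcal C}
\newcommand{\maE}{\mathcal E}
\newcommand{\maF}{\mathcal F}
\newcommand{\maG}{\mathcal G}
\newcommand{\maL}{\mathcal L}
\newcommand{\maO}{\mathcal O}
\newcommand{\maR}{\mathcal R}
\newcommand{\maV}{\mathcal V}
\newcommand{\dom}{\mathsf d}
\newcommand{\ran}{\mathsf r}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
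\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Essential spectrum of Lie manifolds]{The bottom of the
essential spectrum on an arbitrary Lie manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the bottom of the essential spectrum of the Laplacian,
and of every Schr\"odinger operator with smooth potential, on an
arbitrary Lie manifold. It is the lowest point in the spectra of the
indicial operators, which act on the $L^2$-spaces of the boundary
hyperfaces. We also obtain an exact Fredholm threshold for all real,
scalar, second order elliptic operators on weighted spaces, and a
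formula for the essential norm of every non-negative groupoid kernel.
We assume neither amenability, nor Hausdorffness, nor any regularity of
the boundary orbits, so the results include manifolds on which the
method of limit operators gives the wrong answer. The main step is a
theorem in smooth dynamics: the norm of a positive average of
diffeomorphisms, acting on half-densities, is continuous for the
$\maC^1$-topology. It also implies that the bottom of the spectrum of a
sum of squares of arbitrary vector fields is continuous in the vector
fields, and that, for actions of Kazhdan groups, the existence of an
absolutely continuous invariant probability measure is a deformation
invariant.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A standard way to study a singular space is to blow up its strata and
to rescale the metric. The result is a {\em Lie manifold}: a compact
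manifold with corners $M$, whose interior $M_0$ carries a complete
metric determined by a Lie algebra $\maV$ of vector fields
\cite{aln}. Nistor \cite{nistorDesing} performed this operation on Lie
groupoids. His desingularization $[[\maG:L]]$ is defined for any Lie
groupoid $\maG$ and any tame submanifold $L$, and it provides integral
and pseudodifferential operators on the blown-up space. The purpose of
such constructions is to decide when an operator is Fredholm. The first
instance of that problem is to find where the essential spectrum of
$\Delta + V$ begins.

The usual answer is in terms of the {\em limit operators} $P_x$, $x \in
\pa M$, which live on the fibers of the groupoid. For edge structures
it goes back to Mazzeo \cite{mazzeo}, and for groupoids to Lauter and
Nistor \cite{LN}. Carvalho, Nistor, and Qiao \cite{CNQ} proved that an
elliptic operator is Fredholm exactly when its limit operators are
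invertible, provided that the groupoid is Hausdorff and satisfies a
condition of amenability type. Their examples include
desingularizations. \v{S}pakula and Willett \cite{SW} obtained the
corresponding theorem for discrete metric spaces with property~A. Some
such hypothesis is needed. Roe's warped cones \cite{roe, DN} lead to Lie
manifolds on which every limit operator of the Laplacian has spectrum
$[5/2, \infty)$, whereas its essential spectrum is $[9/4, \infty)$
(Example~\ref{ex.warped}). As far as we know, no formula was available
that holds on all Lie manifolds.

We prove such a formula. Each boundary hyperface $H$ is invariant under
the flows of $\maV$. Hence an operator $P$ generated by $\maV$ induces
an {\em indicial operator} $P_H$ on the half-densities of $H$. In
general, $P_H$ is degenerate, since it differentiates only along the
orbits. Theorem~\ref{thm.main} states that, for every Lie manifold and
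every real $V \in \CI(M)$,
\begin{equation}\label{eq.intro1}
 \inf \sigma_{\ess}(\Delta + V) \, = \, \min_H \ \inf \sigma\bigl(
 (\Delta + V)_H \mbox{ on } L^2(H) \bigr) .
\end{equation}
Thus only finitely many model operators are needed, and the corners need
not be examined separately. The theorem also covers non-self-adjoint
real operators, and hence weighted spaces. Its counterpart for a
groupoid $\maG$ integrating $\maV$ is Theorem~\ref{thm.kernel}: for
every kernel $f \ge 0$ on $\maG$,
\begin{equation}\label{eq.intro2}
 \| f \mbox{ on } L^2(M_0) \|_{\ess} \, = \, \max_H \ \| f \mbox{ on }
 L^2(H) \| .
\end{equation}
These results concern positivity preserving operators and their
generators. They do not solve the Fredholm problem for systems or for
general pseudodifferential operators, and \eqref{eq.intro2} is false for
kernels that change sign.

Both formulas follow from a statement that does not mention boundaries.
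Let $g_1, \ldots, g_k$ be $\maC^1$-diffeomorphisms of a closed manifold,
acting unitarily on half-densities, and let $a_i \ge 0$ be continuous
functions. A special case of Theorem~\ref{thm.cont} is that
\begin{equation}\label{eq.intro3}
 (g_1, \ldots, g_k) \, \longmapsto \, \Bigl\| \sum a_i\, g_i^*
 \Bigr\|_{L^2 \to L^2} \quad \mbox{is continuous for the
 $\maC^1$-topology.}
\end{equation}
The operators themselves are only strongly continuous in the $g_i$, which
gives lower semicontinuity. The difficulty is that almost extremal
vectors of a perturbed operator may live on arbitrarily fine fractal
sets. They cannot be smoothed without loss, and their weak limits are
singular measures, for which the desired bound fails
(Example~\ref{ex.sl2}).

The idea of the proof is as follows. An almost extremal vector defines a
reversible Markov chain. At a suitable time scale, which is bounded
independently of the vector, the derivatives of two consecutive pieces of
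a trajectory rarely cancel each other. Reversibility then allows us to
forbid {\em all} cancellations, at an arbitrarily small exponential cost.
Along the remaining trajectories, the volumes of dynamical balls can be
estimated from both sides. The norm is thus bounded by a weighted count
of itineraries at a fixed resolution, and this count passes to the limit.

Several ingredients have well-known models. The non-cancellation condition
is that of the avalanche principle of Goldstein and Schlag \cite{GS, DK},
and Lemma~\ref{lemma.volume} is a version of the volume lemma of Bowen and
Ruelle \cite{BR}. Feng and Shmerkin \cite{FS} proved the continuity of the
pressure of matrix cocycles by passing to subsystems without cancellation.
The distinction between the global and the leafwise spectrum of an operator
on a foliated manifold is discussed by Kordyukov \cite{kordyukov}.

The paper has four sections. The first recalls Lie manifolds and introduces
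the indicial operators and their semigroups. The second, which can be read
independently, proves the continuity theorem. The third deduces
\eqref{eq.intro1} and \eqref{eq.intro2}. In the fourth, we find the whole
essential spectrum for structures of edge type, show that limit operators
give the correct threshold when the boundary is amenable for Lebesgue
measure alone, and give two applications to closed manifolds.

\subsection*{A note on notation and terminology}
Unless another measure is named, $L^2(Y)$ is the space of square integrable
half-densities on $Y$. It does not change when a closed null set is removed
from $Y$. A diffeomorphism $g$ acts on it by the unitary pull-back $g^*$; in
coordinates, $g^*u = |\det Dg|^{1/2}\, u \circ g$. The Lie derivative of
half-densities along $X$ is denoted $\maL_X$. We write $\|T\|_{\ess}$ for the
distance from $T$ to the compact operators, and $\spr$ for the spectral
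radius. Vector fields are real and Laplacians are non-negative.

\section{Preliminaries on Lie manifolds}

\subsection{Lie manifolds and indicial operators}
Throughout, $M$ is a compact manifold with corners, with interior $M_0 \ne
M$. Its hyperfaces $H_1, \ldots, H_\ell$ are embedded, with defining
functions $x_1, \ldots, x_\ell$. The vector fields tangent to all faces form
the Lie algebra $\maV_b(M)$.

\begin{definition}[\cite{aln}]
A {\em Lie manifold} is a pair $(M, \maV)$, where $\maV \subset \maV_b(M)$ is
a Lie subalgebra and a finitely generated, projective $\CI(M)$-module that
contains all vector fields with compact support in $M_0$.
\end{definition}

Thus $\maV = \Gamma(A)$ for a Lie algebroid $A \to M$ with $A\vert_{M_0} =
TM_0$. We fix a metric on $A$. It induces a complete metric on $M_0$, with
volume density $\vol$, Laplacian $\Delta$, and Sobolev spaces $H^k(M_0)$. For
$X \in \maV$, the Riemannian divergence $\dive X$ is smooth on $M$, because
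$\dive X = - \sum_j \langle [X, e_j], e_j \rangle$ in a local orthonormal
frame of $A$.

\begin{definition}\label{def.diffusion}
A {\em diffusion operator} on a compact manifold, possibly with corners, is an
operator on half-densities of the form
\begin{equation}\label{eq.diffusion}
 P \, = \, - \sum_{i=1}^k \maL_{X_i}^2 - \maL_{X_0} + W ,
\end{equation}
where the $X_i$ are smooth vector fields tangent to all faces and $W$ is a
smooth real function. Its {\em indicial operator} $P_H$ at a hyperface $H$ is
the diffusion operator on $H$ defined by the restrictions $X_i\vert_H$ and
$W\vert_H$.
\end{definition}

No ellipticity is required here. We regard $P$ and $P_H$ as closed operators on
$L^2$, namely as the closures of their restrictions to smooth half-densities
with compact support in the interior.

Let $x$ be the defining function of $H$. Over a compact subset of the interior
$H^\circ$, we use coordinates $(z, t)$, with $z \in H^\circ$ and $t = \log x$.
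Every $X \in \maV_b(M)$ has the form $X\vert_H + \beta(z) \pa_t + O(e^t)$, where
$\beta = (Xx/x)\vert_H$, and the error estimate holds for all derivatives.
Therefore
\begin{equation}\label{eq.indicial}
 P\bigl(u\, |dt|^{1/2}\bigr) \, = \, (P_H u)\, |dt|^{1/2} + O(e^t) , \qquad u
 \in \CIc(H^\circ) .
\end{equation}
In particular, $P_H$ depends only on $P$. The same formula defines $P_H$ for any
polynomial $P$ in the operators $\maL_X$, $X \in \maV_b(M)$, with smooth complex
coefficients.

\begin{lemma}\label{lemma.weyl}
Let $P$ be such a polynomial. If $\zeta$ is an approximate eigenvalue of $P_H$,
then $P - \zeta$ is not Fredholm.
\end{lemma}

\begin{proof}
Let $\phi \in \CIc(\RR)$ have $L^2$-norm one, and put $\phi_j(t) = j^{-1/2}\phi(j
+ t/j)$. For $u \in \CIc(H^\circ)$, the half-densities $u_j = u \phi_j |dt|^{1/2}$
have norm $\|u\|$ and tend weakly to zero. The support of $\phi_j$ moves to
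$-\infty$ and its derivatives tend to zero in $L^2$, so $\|(P - \zeta)u_j\| \to
\|(P_H - \zeta)u\|$. If $P - \zeta$ were Fredholm, this limit would be at least
$c\|u\|$, with $c>0$ independent of $u$.
\end{proof}

By a {\em real elliptic operator} on $(M, \maV)$ we shall mean a scalar second
order operator $P$, generated by $\maV$ and the real functions in $\CI(M)$, whose
principal symbol is positive definite on $A^*$. Using local orthonormal frames and
a partition of unity $\sum \chi_j^2 = 1$, we write this symbol as $\xi \mapsto
\sum_i \xi(X_i)^2$, with $X_i \in \maV$. We identify functions with half-densities
by $u \mapsto u \vol^{1/2}$. Then $X \in \maV$ becomes
\begin{equation*}
 D_X \, := \, \maL_X - \tfrac12 \dive X .
\end{equation*}
Since $h \maL_X = \maL_{hX} - \frac12 X(h)$, every real elliptic operator is a
diffusion operator. Its domain is $H^2(M_0)$, by elliptic regularity on Lie
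manifolds \cite{ain}. For the Laplacian, we have
\begin{equation}\label{eq.frame}
 \Delta \, = \, \sum_i D_{X_i}^* D_{X_i} , \qquad \mbox{where } \ |\xi|^2 = \sum_i
 \xi(X_i)^2 \ \mbox{ on } A^* .
\end{equation}

\subsection{Doubling}\label{ssec.double}
We remove the corners by considering
\begin{equation*}
 \widetilde M \, := \, \{ (p, \rho) \in M \times \RR^\ell ,\ \rho_i^2 = x_i(p)
 \mbox{ for all } i \} .
\end{equation*}
This is a closed manifold: in a chart of $M$, one replaces each boundary coordinate
$x_i$ by $\rho_i$. The sets $Z_i := \{\rho_i = 0\}$ are closed hypersurfaces. Up to
closed null sets, $\widetilde M$ consists of $2^\ell$ copies of $M_0$, and $Z_i$
consists of $2^{\ell - 1}$ copies of $H_i^\circ$.

A vector field $X \in \maV_b(M)$ lifts to a smooth vector field tangent to all the
$Z_i$, by $X\rho_i = \frac12 (Xx_i/x_i)\rho_i$. A diffeomorphism $g$ of $M$ that
preserves each hyperface lifts as well, by $\rho_i \circ g = (x_i \circ
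g/x_i)^{1/2}\rho_i$. The operators built from these lifts are direct sums of copies of
the original operators. Norms, essential norms, and spectra are therefore unchanged.

\subsection{Averaging operators and semigroups}

\begin{definition}\label{def.averaging}
An {\em averaging operator} on a closed manifold $Y$ is an operator
\begin{equation}\label{eq.averaging}
 T \, = \, \int_S a_s\, g_s^* \, dm(s)
\end{equation}
on $L^2(Y)$, where $(S, m)$ is a finite measure space, $s \mapsto (a_s, g_s) \in
\maC(Y) \times \Diff^\infty(Y)$ is measurable, $a_s \ge 0$, and $\int \|a_s\|_\infty
\,dm < \infty$.
\end{definition}

The integral is a strong one, and $\|T\| \le \int \|a_s\|_\infty\, dm$. Averaging
operators preserve positivity, and products of averaging operators are averaging
operators.

\begin{remark}\label{rem.tight}
The space $\maC(Y) \times \Diff^\infty(Y)$ is Polish, so the image of $m$ in it is
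tight. Hence we can discard a set of parameters over which $\int \|a_s\|_\infty\,dm$ is
as small as we please, and assume that $S$ is a compact subset of $\maC(Y) \times
\Diff^\infty(Y)$.
\end{remark}

Let $P$ be a diffusion operator \eqref{eq.diffusion} on a closed manifold $Y$. We recall
some facts about stochastic flows (\cite[Chapter~4]{kunita}, \cite[Chapter~V]{IW}). The
Stratonovich equation
\begin{equation*}
 dy \, = \, \sqrt2\, \sum_{i \ge 1} X_i(y) \circ dB^i_t + X_0(y)\,dt
\end{equation*}
defines a continuous process $g_t \in \Diff^\infty(Y)$ with independent, stationary
increments. The $\maC^r$-norms of $g_t$ and of $(Dg_t)^{-1}$ have moments of all orders,
locally uniformly in $t$. The flow preserves every closed submanifold to which the $X_i$
are tangent, and it induces there the flow of the restricted vector fields. Put
\begin{equation}\label{eq.FK}
 T_t \, := \, \EE\,[\, a_t\, g_t^* \,] , \qquad a_t \, := \, \exp\Bigl( - \int_0^t W
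 \circ g_\tau\, d\tau \Bigr) .
\end{equation}
This is a strongly continuous semigroup on $L^2(Y)$, with $\|T_t\| \le e^{t\|W\|_\infty}$.
It preserves smooth half-densities, and It\^o's formula gives $\frac{d}{dt}T_t u = - T_t
Pu$ for smooth $u$. A dense invariant subspace of the domain of a generator is a core, so
$T_t = e^{-tP}$. In particular,
\begin{equation}\label{eq.resolvent}
 (P + \lambda)^{-1} \, = \, \int_0^\infty e^{-\lambda t}\, T_t\, dt , \qquad \lambda >
 \|W\|_\infty ,
\end{equation}
is an averaging operator.

We shall apply this on $\widetilde M$ and on the $Z_i$. For this, we must check that the
lift of $P$ has the same closure whether it is first defined on $\CI(\widetilde M)$ or on
$\CIc(\widetilde M \smallsetminus \bigcup Z_i)$. Let $\chi \in \CI(\RR)$ vanish near $0$ and
equal $1$ outside $[-1,1]$, and put $\chi_\epsilon = \prod \chi(\rho_i/\epsilon)$. The vector
fields are tangent to the $Z_i$, so $X_j\chi_\epsilon$ and $X_j^2\chi_\epsilon$ are uniformly
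bounded and supported in sets whose volumes tend to zero. Hence $P(\chi_\epsilon u) \to Pu$ in
$L^2$ for smooth $u$, as required. The same argument works on $Z_i$.

\begin{lemma}\label{lemma.bottom}
Let $P$ be a diffusion operator and $\lambda_0(P) := \inf \re \sigma(P)$. Then $\lambda_0(P)$
is finite and is an approximate eigenvalue of $P$. Moreover,
\begin{equation*}
 \spr\bigl( (P + \lambda)^{-1} \bigr) \, = \, (\lambda + \lambda_0(P))^{-1} , \qquad \lambda >
 \|W\|_\infty .
\end{equation*}
\end{lemma}

\begin{proof}
By doubling, we may work on a closed manifold. Let $\maR = (P + \lambda)^{-1}$ and let $e>0$ be
a smooth half-density. We have $(P + \lambda)e \le Ce$ for some $C>0$, so $e \le C\maR e$, and
hence $\spr(\maR) > 0$. The spectral radius of a positivity preserving operator belongs to its
spectrum \cite[V.4.1]{schaefer}. Since $\re \sigma(P) \ge -\|W\|_\infty$, the distance from
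$-\lambda$ to $\sigma(P)$ is therefore attained at the smallest real point $\lambda_*$ of
$\sigma(P)$. The open discs with center $-\lambda$ and radius $\lambda + \lambda_*$ exhaust the
half-plane $\re \zeta < \lambda_*$ as $\lambda \to \infty$. Thus $\lambda_* = \lambda_0(P)$.
Finally, every boundary point of the spectrum is an approximate eigenvalue.
\end{proof}

A symmetric diffusion operator is self-adjoint, since its resolvent set contains real points.
For such an operator, $\lambda_0(P)$ is the infimum of the Rayleigh quotient.

\section{Continuity of the norms of positive operators}

We need to allow partially defined maps, because the rescalings used in the next section
produce them.

\begin{definition}\label{def.family}
Let $Y$ be a manifold without boundary and $S$ a compact metric space. A {\em positive family}
on $Y$ over $S$ consists of an open set $\maO \subset S \times Y$, a function $a \in
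\maC_c(\maO)$ with $a \ge 0$, and a continuous map $g : \maO \to Y$, such that each $g_s := g(s,
\cdot)$ is a $\maC^1$-diffeomorphism between open subsets of $Y$ and $(s, y) \mapsto Dg_s(y)$ is
continuous on $\maO$.
\end{definition}

\begin{theorem}\label{thm.cont}
Let $B$ and $S$ be compact metric spaces, let $m$ be a finite Borel measure on $S$, and let $(a,
g)$ be a positive family on $Y$ over $B \times S$. Then the norm on $L^2(Y)$ of
\begin{equation*}
 T_b \, := \, \int_S a_{b,s}\, g_{b,s}^* \, dm(s)
\end{equation*}
is a continuous function of $b \in B$.
\end{theorem}

The proof occupies the rest of this section. We begin with two independent lemmas.

\subsection{The volume of dynamical balls}
For $A \in GL_d(\RR)$ with singular values $\sigma_1, \ldots, \sigma_d$, put
\begin{equation*}
 \Phi(A) \, := \, \prod_j \max(1, \sigma_j) .
\end{equation*}
The operator $\wedge A$ induced on the full exterior algebra has the singular values $\prod_{j
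\in J}\sigma_j$, $J \subset \{1, \ldots, d\}$. Hence $\Phi(A) = \|{\wedge A}\|$, and $\Phi$ is
submultiplicative.

\begin{definition}\label{def.regular}
Let $R \ge 100$. A sequence $A_1, \ldots, A_N \in GL_d(\RR)$ is {\em $R$-regular} if
\begin{enumerate}[(R1)]
\item no $A_i$ has a singular value in the open interval $(1/R, R)$, and
\item $\Phi(A_{i+1}A_i) \ge 100 R^{-1}\, \Phi(A_{i+1})\Phi(A_i)$ for $1 \le i < N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma.volume}
Let $\theta \ge 1$, $\delta>0$, and $y_0, \ldots, y_N \in \RR^d$. For $1 \le i \le N$, let $h_i$
be a $\maC^1$-map on the ball $|y - y_{i-1}| \le 2\delta$, with $h_i(y_{i-1}) = y_i$ and $\|Dh_i -
Dh_i(y_{i-1})\| \le 1/(10R)$. Assume that the matrices $A_i := \theta^{-1}Dh_i(y_{i-1})$ form an
$R$-regular sequence. Then the set
\begin{equation*}
 \maB \, := \, \{\, y ,\ |h_i \circ \cdots \circ h_1(y) - y_i| \le \delta \mbox{ for } 0 \le i < N
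 \,\}
\end{equation*}
satisfies
\begin{equation*}
 C^{-1} (2\theta)^{-dN} \, \le \, \vol(\maB) \prod_{i=1}^{N-1}\Phi(A_i) \, \le \, C\, (2^d R)^N ,
\end{equation*}
where $C$ depends only on $d$, $\delta$, and $R$.
\end{lemma}

\begin{proof}
{\em Linear algebra.} Let $E_{i-1}$ be the span of the right singular vectors of $A_i$ with
singular values $\ge R$, and let $p_{i-1}$ be the orthogonal projection onto it. Then $\|A_i(1 -
p_{i-1})\| \le 1/R$. Let $e_{i-1}$ be a unit decomposable multivector representing $E_{i-1}$ (a
scalar if $E_{i-1} = 0$). Put $e_i' := \Phi(A_i)^{-1}(\wedge A_i)e_{i-1}$, a unit multivector
representing $A_iE_{i-1}$. By (R1),
\begin{equation*}
 \bigl\| \Phi(A_i)^{-1} {\wedge A_i} - \langle \,\cdot\, , e_{i-1}\rangle\, e_i' \bigr\| \, \le \,
 1/R .
\end{equation*}
Hence (R2) gives $|\langle e_i', e_i \rangle| \ge 97/R$ for $1 \le i < N$. So all the $E_i$ have the
same dimension, and the contraction $p_i : A_iE_{i-1} \to E_i$ has determinant at least $97/R$ in
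absolute value. Its inverse thus has norm at most $R/97$. The maps $M_i := p_iA_i : E_{i-1} \to E_i$
therefore satisfy
\begin{equation}\label{eq.M}
 \|M_i^{-1}\| \le \frac1{97}, \qquad \|A_iM_i^{-1}\| \le \frac{R}{97}, \qquad \frac{\Phi(A_i)}{R}
 \le |\det M_i| \le \Phi(A_i) .
\end{equation}

{\em Rescaling.} Write $h_i(y_{i-1} + v) = y_i + \theta A_i v + r_i(v)$. Let $0 \le \chi \le 1$ be
smooth, equal to $1$ on the unit ball, supported in the ball of radius $2$, and such that
$|\nabla\chi| \le 2$. Define $f_i : \RR^d \to \RR^d$ by
\begin{equation*}
 f_i(v) \, := \, A_i v + \theta^{-i}\, \chi(\theta^{i-1}v/\delta)\, r_i(\theta^{i-1}v) .
\end{equation*}
For $|v| \le \delta\theta^{1-i}$, we have $h_i(y_{i-1} + \theta^{i-1}v) = y_i + \theta^i f_i(v)$. The
second term of $f_i$ has derivative of norm at most $5/(10R)$. Hence
\begin{equation*}
 f_i \, = \, A_i p_{i-1} + \varphi_i , \qquad \varphi_i(0) = 0, \qquad \|D\varphi_i\| \le 2/R .
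\end{equation*}
Given $v_0$, put $v_i = f_i(v_{i-1})$ and define
\begin{equation*}
 \Psi(v_0) \, := \, \bigl( (1 - p_0)v_0 ,\ p_{N-1}v_{N-1} \bigr) \, \in \, E_0^\perp \times E_{N-1} .
\end{equation*}

{\em The map $\Psi$ is bijective.} For $1 \le i < N$, the relation $v_i = f_i(v_{i-1})$ is equivalent
to the two equations
\begin{align*}
 p_{i-1}v_{i-1} \, &= \, M_i^{-1}p_i\bigl( v_i - \varphi_i(v_{i-1}) \bigr) , \\
 (1 - p_i)v_i \, &= \, (1 - p_i)\Bigl[ A_iM_i^{-1}p_i\bigl( v_i - \varphi_i(v_{i-1}) \bigr) +
 \varphi_i(v_{i-1}) \Bigr] .
\end{align*}
Together with the boundary conditions $(1 - p_0)v_0 = u'$ and $p_{N-1}v_{N-1} = u''$, they form a fixed
point problem for $v = (v_0, \ldots, v_{N-1})$. We use the norm
\begin{equation*}
 \|v\| \, := \, \max_i\, \max\bigl\{ |p_iv_i| ,\ 10R^{-1}|(1 - p_i)v_i| \bigr\} .
\end{equation*}
Then $|v_i| \le R\|v\|/8$, so $v \mapsto \varphi_i(v_{i-1})$ has Lipschitz constant at most $1/4$. By
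\eqref{eq.M}, the fixed point map has Lipschitz constant at most
\begin{equation*}
 \max\Bigl\{ \frac1{97}\cdot\frac54 ,\ \frac{10}{R}\Bigl( \frac{R}{97}\cdot\frac54 + \frac14 \Bigr)
 \Bigr\} \, < \, \frac12 .
\end{equation*}
It sends $0$ to a vector of norm at most $\max(|u'|, |u''|)$. So $\Psi$ is bijective, and
\begin{equation}\label{eq.orbit}
 \Psi(v_0) = (u', u'') \quad \Longrightarrow \quad |v_i| \le R \max(|u'|, |u''|) \ \mbox{ for } 0 \le i
 < N .
\end{equation}

{\em The Jacobian of $\Psi$.} Since $D\Psi$ is block triangular, its determinant is, up to sign, that of
$p_{N-1}D(f_{N-1} \circ \cdots \circ f_1) : E_0 \to E_{N-1}$. We construct linear maps $\Gamma_i : E_i
\to \RR^d$ with $p_i\Gamma_i = 1$ and $\|\Gamma_i\| \le R$, starting with the inclusion $\Gamma_0$. Given
$\Gamma_{i-1}$, the map $\Theta_i := D\varphi_i(v_{i-1})\,\Gamma_{i-1}M_i^{-1}$ has norm at most $2/97$.
Put $\Gamma_i := (A_iM_i^{-1} + \Theta_i)(1 + p_i\Theta_i)^{-1}$. Then $p_i\Gamma_i = 1$, $\|\Gamma_i\|
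\le 2(R + 2)/97 \le R$, and
\begin{equation*}
 Df_i(v_{i-1})\,\Gamma_{i-1} \, = \, \Gamma_i\, (1 + p_i\Theta_i)\, M_i .
\end{equation*}
Thus $|\det D\Psi| = \prod_{i<N} |\det (1 + p_i\Theta_i)|\,|\det M_i|$, and \eqref{eq.M} gives
\begin{equation}\label{eq.jac}
 (2^dR)^{-N} \prod_{i<N}\Phi(A_i) \, \le \, |\det D\Psi| \, \le \, 2^{dN} \prod_{i<N}\Phi(A_i) .
\end{equation}

Finally, $y_0 + v_0 \in \maB$ exactly when $|v_i| \le \delta\theta^{-i}$ for $0 \le i < N$. So $\Psi(\maB
- y_0)$ is contained in the set $\max(|u'|, |u''|) \le \delta$. By \eqref{eq.orbit}, it contains the set
$\max(|u'|, |u''|) \le \delta\theta^{-N}/R$. The lemma follows from \eqref{eq.jac} by a change of
variables.
\end{proof}

\subsection{Pruning a reversible chain}
A finite graph of large average degree contains a subgraph of large minimal degree. We need the following
measurable version of this familiar fact.

\begin{lemma}\label{lemma.prune}
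Let $(\maE, Q)$ be a standard probability space and let $o, t : \maE \to \RR^d$ be measurable maps that are
exchanged by a measure preserving involution $e \mapsto \bar e$. Let $\nu = o_*Q$, and let $Q_y$ be the
conditional law given $o = y$. Let $\maE_0 \subset \maE$ be invariant under the involution, with $Q(\maE_0)
> 2/3$. Then there is a set $\Omega \subset \RR^d$ such that $\nu(\Omega) > 0$ and
\begin{equation*}
 Q_y\bigl( \maE_0 \cap t^{-1}(\Omega) \bigr) \, \ge \, 1/3 \qquad \mbox{for all } y \in \Omega .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Omega_0 = \RR^d$ and $\Omega_{i+1} = \{ y \in \Omega_i ,\ Q_y(\maE_0 \cap t^{-1}(\Omega_i)) \ge 1/3
\}$. The set $\Omega = \bigcap \Omega_i$ satisfies the stated inequality, by monotone convergence. Let $m_i$
be the measure of the set of $e \in \maE_0$ with $o(e), t(e) \in \Omega_i$. Among these $e$, those with $o(e)
\notin \Omega_{i+1}$ have measure at most $\frac13\nu(\Omega_i \smallsetminus \Omega_{i+1})$. By symmetry, so
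do those with $t(e) \notin \Omega_{i+1}$. Summing over $i$, we obtain $\nu(\Omega) \ge \lim m_i \ge Q(\maE_0)
- 2/3 > 0$.
\end{proof}

\subsection{Trajectories without cancellation}\label{ssec.traj}
We now make two reductions in Theorem~\ref{thm.cont}. First, the adjoint of $a g^*$ is $(a \circ
g^{-1})(g^{-1})^*$. These data again form a positive family, by the inverse function theorem with parameters.
We replace $T_b$ by $\left(\begin{smallmatrix} 0 & T_b \\ T_b^* & 0 \end{smallmatrix}\right)$ on $Y \sqcup Y$,
which has the same norm. We may thus assume that $S$ has an involution $s \mapsto \bar s$, preserving $m$, with
\begin{equation}\label{eq.sym}
 g_{b,\bar s} \, = \, g_{b,s}^{-1} , \qquad a_{b,\bar s} \circ g_{b,s} \, = \, a_{b,s} .
\end{equation}

Second, the supports of all the $a_{b,s}$ lie in one compact set. Cover it by finitely many charts $\psi_i$ with
pairwise disjoint images in $\RR^d$. Choose continuous functions $\chi_i \ge 0$, compactly supported in their
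domains, such that $\sum \chi_i^2 \le 1$, with equality on that compact set. If $\iota u := \sum (\psi_i)_*(\chi_i
u)$, then $\|\iota T_b \iota^*\| = \|T_b\|$. The operator $\iota T_b \iota^*$ comes from the positive family with
maps $\psi_j g_{b,s} \psi_i^{-1}$ and weights $(\chi_i\, a_{b,s}\, \chi_j \circ g_{b,s}) \circ \psi_i^{-1}$, which
still satisfies \eqref{eq.sym}. We may thus assume that $Y = \RR^d$.

Fix a compact set $K \subset \RR^d$ containing the supports of all the $a_{b,s}$, and $c_0 > 0$ such that
$\|Dg_{b,s}\| \le e^{c_0}$ on $\supp a$. We shall often omit $b$. For a word $w = (s_1, \ldots, s_n) \in S^n$, put
\begin{equation*}
 g_w := g_{s_n} \circ \cdots \circ g_{s_1}, \qquad a_w := \prod_{i=1}^n a_{s_i} \circ g_{(s_1, \ldots, s_{i-1})},
 \qquad k_w := a_w\, |\det Dg_w|^{1/2} .
\end{equation*}
The pairs $(a_w, g_w)$ form a positive family over $B \times S^n$, and
\begin{equation*}
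 T^n u(y) \, = \, \int_{S^n} k_w(y)\, u(g_w y)\, dw ,
\end{equation*}
where $dw$ is the product measure.

\begin{definition}\label{def.admissible}
Let $n \ge 1$, $\theta \ge 1$, $R \ge 100$, and $\alpha>0$ be given. Write $w \in S^{nN}$ as $w_1 \cdots w_N$, with
$w_i \in S^n$. For $y \in \RR^d$, put $y_0 = y$, $y_i = g_{w_i}(y_{i-1})$, and $A_i =
\theta^{-1}Dg_{w_i}(y_{i-1})$. The pair $(y, w)$ is {\em admissible} for $b$ if $a_{w_i}(y_{i-1}) \ge \alpha$ for all
$i$ and $A_1, \ldots, A_N$ is $R$-regular. We let
\begin{equation*}
 I_N(b) \, := \, \int_{(y,w) \text{ admissible}} k_w(y)\, dy\, dw .
\end{equation*}
\end{definition}

All these conditions are closed, so the set of admissible triples $(b, y, w)$ is compact for each $N$. The next
proposition says that the admissible trajectories account for almost all of the norm. It is essential that the
parameters can be chosen in a finite set that does not depend on $b$.

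\begin{proposition}\label{prop.admissible}
Let $\Lambda, \epsilon>0$ and $n_0 \ge 1$. There is a finite set of quadruples $(n, \theta, R, \alpha)$, with
\begin{equation*}
 n \ge n_0, \qquad 1 \le \theta \le e^{2\epsilon n}, \qquad 100 \le R \le e^{\epsilon n}, \qquad \alpha > 0 ,
\end{equation*}
having the following property. If $\|T_b\| > \Lambda$, then, for one of these quadruples and some $c_b>0$,
\begin{equation*}
 I_N(b) \, \ge \, c_b\, (\Lambda^n/12)^N \qquad \mbox{for all } N \ge 1 .
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $m(S)>0$ and $d \ge 1$. Put
\begin{equation*}
 L = 1000\,d, \qquad \gamma = \frac{\epsilon}{3L}, \qquad \eta = \frac{\gamma}{4000}, \qquad \tau_l =
 \epsilon\Bigl(1 + \frac lL\Bigr) \quad (1 \le l \le L) .
\end{equation*}
Increase $n_0$ so that $\gamma n_0 \ge 2\log 100$. Let $n$ range over the integers $2^j n_0$ with $0 \le j \le
Ldc_0/\eta$, and let $n_1$ be the largest of them. Put $\alpha_0 = \Lambda/(1000\, n_1\, m(S))$. Our quadruples are
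$(n, e^{n\tau_l}, e^{n\gamma}, \alpha_0^n)$. Now fix $b$ such that $T = T_b$ has norm $> \Lambda$.

{\em The Markov chain.} The operator $T$ is self-adjoint and preserves positivity. So there is a bounded $\xi \ge 0$,
with $\|\xi\|_2 = 1$, for which $\Lambda_1 := \langle T\xi, \xi\rangle > \Lambda$ is as close to $\|T\|$ as we wish.
Consider the probability measure $\nu = \Lambda_1^{-1}\,\xi\, T\xi\, dy$. We have
\begin{equation*}
 \nu\{ T\xi < \Lambda\xi \} \, \le \, \int_{\{T\xi < \Lambda\xi\}} \xi^2 \, \le \, \frac{\bigl\|\, T\xi - \|T\|\xi
 \,\bigr\|_2^2}{(\|T\| - \Lambda)^2} \, \le \, \frac{2\|T\|(\|T\| - \Lambda_1)}{(\|T\| - \Lambda)^2} .
\end{equation*}
We choose $\xi$ so that this is at most $1/(1000\,n_1)$.

Choose $z_0$ with law $\nu$. Given $z_{i-1}$, choose $s_i$ with the density $s \mapsto k_s(z_{i-1})\,\xi(g_s
z_{i-1})/T\xi(z_{i-1})$ with respect to $m$, and put $z_i = g_{s_i}z_{i-1}$. For $w = (s_1, \ldots, s_p)$, the law of
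$(z_0, w)$ is
\begin{equation}\label{eq.law}
 \Lambda_1^{-1}\, \xi(z_0)\,\xi(z_p) \prod_{i=1}^{p-1}\frac{\xi(z_i)}{T\xi(z_i)}\ k_w(z_0)\, dz_0\, dw .
\end{equation}
By \eqref{eq.sym} and a change of variables, the measure $k_w(z_0)\,dz_0\,dw$ is invariant under the reversal $(z_0, w)
\mapsto (z_p, (\bar s_p, \ldots, \bar s_1))$. Hence so is \eqref{eq.law}. The case $p = 1$ shows that $z_1$ has law
$\nu$. Thus the chain is almost surely defined for all times, and it is stationary and reversible. By the
Cauchy--Schwarz inequality, the probability that $a_{s_1}(z_0) < \alpha_0$ is at most $\alpha_0 m(S)/\Lambda =
1/(1000\,n_1)$.

{\em The choice of scale.} For $w = (s_1, \ldots, s_p)$, let
\begin{equation*}
 F_l(p) \, := \, p^{-1}\, \EE \log \Phi\bigl( e^{-p\tau_l} Dg_w(z_0) \bigr) \, \in \, [0, dc_0] .
\end{equation*}
Stationarity and submultiplicativity give $F_l(2p) \le F_l(p)$. The sum $\sum_l F_l$ takes values in $[0, Ldc_0]$, so it
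cannot drop by more than $\eta$ at each of our values of $n$. We may thus fix one of them such that $F_l(n) - F_l(2n) \le
\eta$ for all $l$.

The $L$ intervals $(e^{n(\tau_l - \gamma)}, e^{n(\tau_l + \gamma)})$ are disjoint. Hence we may fix $l$ such that, for $w
= (s_1, \ldots, s_n)$, the probability that $Dg_w(z_0)$ has a singular value in the $l$-th interval is at most $d/L =
1/1000$. This determines $(n, \theta, R, \alpha)$.

We group the steps of the chain into {\em blocks} $e_1, e_2, \ldots$ of length $n$. A block is a pair $e = (y, w) \in
\RR^d \times S^n$. Put $o(e) = y$, $t(e) = g_w y$, and $A(e) = \theta^{-1}Dg_w(y)$. Let $Q$ be the law of one block, and
let $\bar e$ be the reversal of $e$. Given $e_1, \ldots, e_i$, the block $e_{i+1}$ has law $Q_{t(e_i)}$. We say that two
consecutive blocks $e, e'$ {\em cancel} if (R2) fails for $A(e), A(e')$. The random variable
\begin{equation*}
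 \log\Phi(A(e_1)) + \log\Phi(A(e_2)) - \log\Phi\bigl(A(e_2)A(e_1)\bigr)
\end{equation*}
is non-negative and has mean $2n(F_l(n) - F_l(2n)) \le 2n\eta$. If $e_1, e_2$ cancel, it exceeds $\log(R/100) \ge \gamma
n/2$. So cancellation has probability at most $4\eta/\gamma = 1/1000$.

{\em Pruning.} Call a block $e = (y, w)$ {\em good} if
\begin{enumerate}[(a)]
\item $T\xi \ge \Lambda\xi$ at the starting point of each of its $n$ steps,
\item $a_w(y) \ge \alpha$,
\item $A(e)$ has no singular value in $(1/R, R)$, and
\item $Q_{t(e)}\{ e' ,\ e \mbox{ and } e' \mbox{ cancel} \} \le 1/4$.
\end{enumerate}
Each of (a), (b), and (c) fails with probability at most $1/1000$, and (d) fails with probability at most $4/1000$. So the
set $\maE_0$ of blocks $e$ for which both $e$ and $\bar e$ are good has $Q(\maE_0) > 2/3$. Let $\Omega$ be given by
Lemma~\ref{lemma.prune}.

Consider the event that $e_1, \ldots, e_N$ lie in $\maE_0$, that all their endpoints lie in $\Omega$, and that no two
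consecutive ones cancel. For $N = 1$, its probability is at least $\nu(\Omega)/3$. By the choice of $\Omega$ and by (d),
each further block satisfies the requirements with conditional probability at least $1/3 - 1/4$. The event therefore has
probability at least $\nu(\Omega)\,12^{-N}$.

On this event, $(z_0, w)$ is admissible. Moreover, by (a), the density \eqref{eq.law} with $p = nN$ is at most
$\|\xi\|_\infty^2\,\Lambda^{-nN}k_w(z_0)$ there. Hence
\begin{equation*}
 I_N(b) \, \ge \, \nu(\Omega)\,\|\xi\|_\infty^{-2}\,(\Lambda^n/12)^N . \qedhere
\end{equation*}
\end{proof}

\subsection{Counting itineraries}
We have no control of the constant $c_b$. It will disappear once $I_N$ is replaced by a submultiplicative quantity.

\begin{proof}[Proof of Theorem~\ref{thm.cont}]
The matrix coefficients $\langle T_bu, v\rangle$ are continuous in $b$ for $u, v \in \maC_c$. So $\|T_b\|$ is lower
semicontinuous. It remains to show that, if $b_j \to b_\infty$ and $\|T_{b_j}\| > \Lambda > 0$ for all $j$, then
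$\|T_{b_\infty}\| \ge \Lambda$. We make the reductions of Subsection~\ref{ssec.traj} and fix $\epsilon$ and $n_0$. After
passing to a subsequence, the conclusion of Proposition~\ref{prop.admissible} holds for all $b_j$ with the same quadruple
$(n, \theta, R, \alpha)$.

The set of $(b, w, y) \in B \times S^n \times \RR^d$ with $a_w(y) \ge \alpha$ is a compact subset of the domain of the
family. So there is $\delta>0$ such that, for all these triples and all $y'$ with $|y' - y| \le 2\delta$, the point
$g_w(y')$ is defined and
\begin{equation}\label{eq.delta}
 \tfrac12 k_w(y) \le k_w(y') \le 2k_w(y) , \qquad \|Dg_w(y') - Dg_w(y)\| \le 1/(10R) .
\end{equation}
Thus Lemma~\ref{lemma.volume} applies along every admissible pair $(y, w)$, with $h_i = g_{w_i}$. Denote the resulting
set by $\maB(y, w)$. Since $1 \le \Phi(A_N) \le e^{ndc_0}$, we may include the factor $\Phi(A_N)$ in the conclusion of
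that lemma, at the cost of changing $C$. Below, $C$ is independent of $N$, $b$, and $w$.

Tile $\RR^d$ by congruent closed cubes of diameter $\delta$. A closed ball of radius $\delta$ meets at most $\kappa =
\kappa(d)$ of them. An {\em itinerary} is a sequence $c = (c^0, \ldots, c^{N-1})$ of cubes that meet $K$. For $w \in
S^{nN}$, define
\begin{equation*}
 \Sigma_N(b, w) \, := \, \sum_c\, \max\Bigl\{ \frac{k_w(y)}{\prod_{i=1}^N\Phi(A_i)} \, , \ (y, w) \mbox{ admissible},\
 y_i \in c^i \mbox{ for } i<N \Bigr\} ,
\end{equation*}
with $\max\emptyset = 0$. Put $\Sigma_N(b) := \int \Sigma_N(b, w)\,dw$. This quantity has four properties.

First, the admissible triples form a compact set. So $\Sigma_N(b, w)$ is bounded and upper semicontinuous in $(b, w)$.
By Fatou's lemma,
\begin{equation}\label{eq.S1}
 \Sigma_N(b_\infty) \, \ge \, \limsup_j \Sigma_N(b_j) .
\end{equation}
Second, cutting an admissible trajectory between two blocks gives two admissible trajectories, and the weights multiply.
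Hence
\begin{equation}\label{eq.S2}
 \Sigma_{N+N'}(b) \, \le \, \Sigma_N(b)\,\Sigma_{N'}(b) .
\end{equation}
For the other two properties, fix $b$ and $w$. For each itinerary $c$ that occurs, choose a point $y_c$ at which the
maximum is attained. By \eqref{eq.delta}, the function $k_w$ is within a factor $2^N$ of $k_w(y_c)$ on $\maB(y_c, w)$.
Every admissible $y$ with itinerary $c$ belongs to $\maB(y_c, w)$. So the upper bound in Lemma~\ref{lemma.volume} gives,
after integration in $w$,
\begin{equation}\label{eq.S3}
 I_N(b) \, \le \, C\,(2^{d+1}R)^N\,\Sigma_N(b) .
\end{equation}
On the other hand, a point belongs to $\maB(y_c, w)$ for at most $\kappa^N$ itineraries $c$. So the lower bound in
Lemma~\ref{lemma.volume} gives
\begin{equation}\label{eq.S4}
 \frac{\Sigma_N(b)}{C\,\bigl(2\kappa(2\theta)^d\bigr)^{N}} \, \le \, \iint k_w(y)\,dy\,dw \, = \, \langle T_b^{nN}1_K,
 1_K\rangle \, \le \, \vol(K)\,\|T_b\|^{nN} .
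\end{equation}

Put $\omega = \Lambda^n/(12 \cdot 2^{d+1}R)$. By \eqref{eq.S2}, \eqref{eq.S3}, and Proposition~\ref{prop.admissible},
\begin{equation*}
 \Sigma_N(b_j)^p \, \ge \, \Sigma_{Np}(b_j) \, \ge \, C^{-1}c_{b_j}\,\omega^{Np} \qquad \mbox{for all } p .
\end{equation*}
Letting $p \to \infty$, we obtain $\Sigma_N(b_j) \ge \omega^N$, with no constant. Hence $\Sigma_N(b_\infty) \ge \omega^N$,
by \eqref{eq.S1}. We insert this in \eqref{eq.S4} and let $N \to \infty$. The result is
\begin{equation*}
 \|T_{b_\infty}\|^n \, \ge \, \frac{\Lambda^n}{C_d\, R\,\theta^d} ,
\end{equation*}
where $C_d \ge 1$ depends only on $d$. Therefore $\|T_{b_\infty}\| \ge \Lambda\, e^{-(2d+1)\epsilon}\,C_d^{-1/n_0}$. Since
$\epsilon$ and $n_0$ are arbitrary, this completes the proof.
\end{proof}

\section{Essential norms and essential spectra}

\subsection{Localization at the boundary}
We return to the double $\widetilde M$. An averaging operator \eqref{eq.averaging} on $\widetilde M$ will be called {\em
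adapted} if every $g_s$ preserves each hypersurface $Z_i$ and the sign of each $\rho_i$. Restricting $a_s$ and $g_s$ then
gives averaging operators $T_{Z_i}$ on $L^2(Z_i)$. This restriction is compatible with products. Let $U_\epsilon := \{\min_i
|\rho_i| < \epsilon\}$.

\begin{proposition}\label{prop.local}
Every adapted averaging operator satisfies
\begin{equation*}
 \lim_{\epsilon \to 0}\, \|1_{U_\epsilon}T\| \, = \, \max_i \|T_{Z_i}\| .
\end{equation*}
If $(1 - 1_{U_\epsilon})T$ is compact for all $\epsilon>0$, then this number is $\|T\|_{\ess}$.
\end{proposition}

\begin{proof}
We have $\|1_{U_\epsilon}T'\| \to 0$ for every compact operator $T'$. So the second assertion follows from the first. To
prove the first, we may assume that $S$ is a compact subset of $\maC(\widetilde M) \times \Diff^\infty(\widetilde M)$, by
Remark~\ref{rem.tight}. Then $\rho_i \circ g_s = c_{i,s}\,\rho_i$, where the $c_{i,s}$ are smooth positive functions that
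depend continuously on $s$. In particular, $|\log c_{i,s}| \le C_1$ for some $C_1$.

Fix $i$ and omit it from the notation. Identify a neighborhood of $Z$ with a neighborhood of $Z \times \{0\}$ in $Z \times
\RR$, the second coordinate being $\rho$. For small $|\rho|$, uniformly in $s$,
\begin{equation*}
 g_s(z, \rho) \, = \, \bigl( h_s(z, \rho),\ c_s(z, \rho)\,\rho \bigr) .
\end{equation*}
Let $\chi \in \maC_c(\RR)$, with $0 \le \chi \le 1$. For $t$ in a bounded neighborhood of $\supp\chi$ and $b$ in a small
closed interval around $0$, put
\begin{equation*}
 g_{b,s}(z, t) := \bigl( h_s(z, be^t),\ t + \log c_s(z, be^t) \bigr), \qquad a_{b,s}(z, t) := \chi(t)\,a_s(z, be^t) .
\end{equation*}
This is a positive family on $Z \times \RR$. For $b \ne 0$, the substitution $\rho = be^t$ identifies its operator $T_b$ with
$\chi(\log(\rho/b))\,T$, on the side of $Z$ where $\rho/b>0$. For $b = 0$, we obtain $\chi T^0$, where $T^0$ is defined on
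all of $Z \times \RR$ by the weights $a_s(z, 0)$ and the maps $(z, t) \mapsto (h_s(z, 0), t + \log c_s(z, 0))$.

We claim that $\|T^0\| = \|T_Z\|$. Taking $L^2$-norms in $t$ and using Minkowski's inequality gives $\|T^0\| \le \|T_Z\|$.
Conversely, with $\phi_j$ as in Lemma~\ref{lemma.weyl}, we have $\langle T^0(u \otimes \phi_j), v \otimes \phi_j\rangle \to
\langle T_Zu, v\rangle$. This proves the claim.

Theorem~\ref{thm.cont} gives $\|T_b\| \to \|\chi T^0\|$ as $b \to 0$. Letting $\chi$ increase to $1$, we deduce that $\lim
\|1_{U_\epsilon}T\| \ge \|T_Z\|$. Taking $\chi = 1$ on $[0, L]$, we deduce that, for each $L>0$,
\begin{equation}\label{eq.slab}
 \limsup_{t_0 \to -\infty}\, \bigl\| 1_{\{t_0 \le \log|\rho_i| \le t_0 + L\}}\,T \bigr\| \, \le \, \|T_{Z_i}\| .
\end{equation}

It remains to combine these slabs. Let $\mu > \max_i\|T_{Z_i}\|$. Tile $\RR^\ell$ by cubes $J$ of side $L$, and let $J^+$ be
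the concentric cubes of side $L + 2C_1$. We regard their indicator functions as functions on $\widetilde M$, by means of the
map $(\log|\rho_1|, \ldots, \log|\rho_\ell|)$. Then $1_JT = 1_JT1_{J^+}$. If $\epsilon$ is small enough, \eqref{eq.slab} shows
that $\|1_JT\| \le \mu$ for every cube of side $L$ that meets the image of $U_\epsilon$. Hence
\begin{equation*}
 \|1_{U_\epsilon}Tu\|^2 \, \le \, \mu^2\sum_J\|1_{J^+}u\|^2 .
\end{equation*}
The average of the last sum over the translates of the tiling is $(1 + 2C_1/L)^\ell\|u\|^2$. We let $\epsilon \to 0$, then $L
\to \infty$, and finally let $\mu$ decrease to $\max_i\|T_{Z_i}\|$.
\end{proof}

\subsection{Real elliptic operators}
We can now prove our main result. Recall that $\lambda_0(P_H) = \inf\re\sigma(P_H)$, the spectrum being taken in $L^2(H)$.

\begin{theorem}\label{thm.main}
Let $P$ be a real elliptic operator on an arbitrary Lie manifold $(M, \maV)$. Put $\lambda_\infty := \min_H\lambda_0(P_H)$, where
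$H$ ranges over the boundary hyperfaces.
\begin{enumerate}[(i)]
\item If $\re\zeta < \lambda_\infty$, then $P - \zeta : H^2(M_0) \to L^2(M_0)$ is Fredholm of index zero.
\item The operator $P - \lambda_\infty$ is not Fredholm.
\end{enumerate}
In particular, for real $V \in \CI(M)$ and $X_i$ as in \eqref{eq.frame},
\begin{equation*}
 \inf\sigma_{\ess}(\Delta + V) \, = \, \min_H\ \inf_{u}\ \int_H \Bigl( \sum_i \bigl| \maL_{X_i\vert_H}u - \tfrac12(\dive
 X_i)\,u \bigr|^2 + V|u|^2 \Bigr) ,
\end{equation*}
where $u$ ranges over the smooth half-densities of norm one with compact support in $H^\circ$.
\end{theorem}

\begin{proof}
Part (ii) follows from Lemmas \ref{lemma.bottom} and \ref{lemma.weyl}. To prove (i), write $P$ in the form \eqref{eq.diffusion},
take $\lambda > \|W\|_\infty$, and put $\maR = (P + \lambda)^{-1}$. The lifts of the vector fields to $\widetilde M$ are tangent
to the $Z_i$. So, by \eqref{eq.FK} and \eqref{eq.resolvent}, the lift of $\maR^p$ is an adapted averaging operator for every $p
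\ge 1$, and its restriction to $Z_i$ is the lift of $(P_{H_i} + \lambda)^{-p}$. By interior elliptic regularity and Rellich's
lemma, $1_K\maR^p$ is compact for every compact $K \subset M_0$. Proposition~\ref{prop.local} therefore gives
\begin{equation}\label{eq.essres}
 \|\maR^p\|_{\ess} \, = \, \max_H\,\|(P_H + \lambda)^{-p}\| .
\end{equation}
We take $p$-th roots and use Lemma~\ref{lemma.bottom}. It follows that the essential spectral radius of $\maR$ is $(\lambda +
\lambda_\infty)^{-1}$. Thus
\begin{equation*}
 P - \zeta \, = \, \bigl(1 - (\zeta + \lambda)\maR\bigr)(P + \lambda)
\end{equation*}
is Fredholm of index zero whenever $|\zeta + \lambda| < \lambda + \lambda_\infty$. If $\re\zeta < \lambda_\infty$, this
inequality holds for large $\lambda$, which proves (i). The last assertion is the self-adjoint case, with $\lambda_0(P_H)$ written
as a Rayleigh quotient.
\end{proof}

For $\beta \in \RR^\ell$, put $x^\beta = \prod x_i^{\beta_i}$. The operator $x^{-\beta}Px^\beta$ is again a real elliptic
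operator, because the functions $Xx_i/x_i$ are smooth. This gives a criterion on weighted spaces.

\begin{corollary}\label{cor.weights}
Let $P$ be a real elliptic operator on a Lie manifold and let $\beta \in \RR^\ell$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P + \lambda : x^\beta H^2(M_0) \to x^\beta L^2(M_0)$ is Fredholm for all $\lambda \ge 0$.
\item $(x^{-\beta}Px^\beta)_H + \lambda$ is invertible on $L^2(H)$ for all hyperfaces $H$ and all $\lambda \ge 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.main} and Lemma~\ref{lemma.bottom}, both conditions say that $\lambda_\infty > 0$ for the operator
$x^{-\beta}Px^\beta$.
\end{proof}

\subsection{Kernels on Lie groupoids}\label{ssec.kernels}
Let $\dom, \ran : \maG \tto M$ be a Lie groupoid in the sense of \cite{nistorDesing}, not necessarily Hausdorff. We assume that
the fibers $\maG_x = \dom^{-1}(x)$ are connected and that the restriction of $\maG$ to $M_0$ is the pair groupoid $M_0 \times
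M_0$. Then $\maV = \Gamma(A(\maG))$ makes $M$ a Lie manifold. The metric on $A(\maG)$ induces right invariant densities
$\vol_x$ on the fibers $\maG_x$.

Let $F$ be either $M$ or one of its hyperfaces. The interior $F^\circ$ is invariant. Choose a smooth positive density $\mu$ on
$F^\circ$. Then $\varpi = \int\vol_x\,d\mu(x)$ and its image $\check\varpi$ under inversion are smooth positive densities on
$\maG_{F^\circ}$. The formula
\begin{equation}\label{eq.piF}
 \bigl\langle \pi_F(f)\,u\mu^{1/2},\ v\mu^{1/2} \bigr\rangle \, = \, \int_{\maG_{F^\circ}} f \cdot (u \circ \dom)\cdot(\bar v
 \circ \ran)\ (\varpi\,\check\varpi)^{1/2}
\end{equation}
defines a representation $\pi_F$ of the convolution algebra on $L^2(F)$, independent of $\mu$. It is the trivial representation of
$\maG$ over the measure class of $\mu$ \cite{ADR}. In particular, $\pi_M$ is the vector representation, that is, $\pi_M(f)$ is the
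integral operator with kernel $f\vert_{M_0 \times M_0}$.

A {\em non-negative kernel} is a finite sum of non-negative continuous functions, each compactly supported in a Hausdorff open
subset of $\maG$ and extended by zero. If $\maG$ is Hausdorff, this is just a function $f \ge 0$ in $\maC_c(\maG)$.

\begin{theorem}\label{thm.kernel}
Every non-negative kernel $f$ on $\maG$ satisfies
\begin{equation*}
 \|\pi_M(f)\|_{\ess} \, = \, \max_H\,\|\pi_H(f)\| .
\end{equation*}
\end{theorem}

\begin{proof}
Since $M$ is compact and $\maV \subset \maV_b(M)$, each $X \in \maV$ defines a global bisection $\exp(X)$. Since the fibers
$\maG_x$ are connected, each arrow $\gamma$ lies on a finite product $\beta$ of such bisections. Let $X_1, \ldots, X_k \in \maV$
form a frame near $\ran(\gamma)$, and put $\beta_s = \exp(\sum s_iX_i)\,\beta$. Write $\beta_s(x)$ for the arrow of $\beta_s$ with
range $x$. Then $(s, x) \mapsto \beta_s(x)$ is a diffeomorphism from a neighborhood of $(0, \ran(\gamma))$ onto a neighborhood of
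$\gamma$. The maps $g_s(x) := \dom(\beta_s(x))$ are products of flows, so they are diffeomorphisms of $M$ that preserve each
hyperface.

Suppose that $f$ is supported in such a chart. In the coordinates $(s, x)$, the map $\ran$ is the second projection. In the
coordinates $(s, g_s(x))$, so is $\dom$. Hence $\check\varpi = j\,ds\,\mu$ and $\varpi = j'\,ds\,g_s^*\mu$, where $j$ and $j'$ are
smooth positive functions on the chart that do not depend on $F$ or $\mu$. Thus \eqref{eq.piF} reads
\begin{equation*}
 \pi_F(f) \, = \, \int (a_s\vert_F)\,(g_s\vert_F)^*\,ds , \qquad a_s(x) := f(\beta_s(x))\,(jj')^{1/2}(s, x) \, \ge \, 0 .
\end{equation*}
By a partition of unity, every non-negative kernel is a finite sum of kernels of this kind. So $\pi_M(f)$ lifts to an adapted
averaging operator, whose restriction to $Z_i$ is the lift of $\pi_{H_i}(f)$. For compact $K \subset M_0$, the operator
$1_K\pi_M(f)$ has a bounded, compactly supported kernel, so it is compact. We conclude by Proposition~\ref{prop.local}.
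\end{proof}

\begin{remark}
Positivity cannot be dropped. On the radial compactification of $\RR^n$, convolution by $f \in \maC_c(\RR^n)$ has essential norm
$\sup|\hat f|$, while $\pi_H(f)$ is the scalar $\int f$. Similarly, if $g$ is a rotation of the circle, then $\|1 - g^*\| = 2$ for
irrational angles and $\|1 - g^*\| = 0$ for $g = 1$. So Theorem~\ref{thm.cont} also fails for weights of both signs.
\end{remark}

\section{Extensions and examples}

\subsection{Faces of edge type}
We say that a hyperface $H = \{x = 0\}$ is {\em of edge type} if there is $E \in \maV$ with $E\vert_H = 0$ and $(Ex/x)\vert_H =
1$. The new face of every desingularization $[[\maG:L]]$ is of edge type, whatever $\maG$ is: one takes $E = r_L\pa_{r_L}$, where
$r_L$ is the distance to $L$ \cite{nistorDesing}.

\begin{corollary}\label{cor.edge}
Let $P = \Delta + V$, with $V \in \CI(M)$ real. Suppose that the minimum defining $\lambda_\infty$ is attained at a hyperface of
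edge type. Then $\sigma_{\ess}(P) = [\lambda_\infty, \infty)$.
\end{corollary}

\begin{proof}
Let $H = \{x = 0\}$ be that face, and let $X_j$ be as in \eqref{eq.frame}. Put $D_j = (D_{X_j})_H$ and $\beta_j =
(X_jx/x)\vert_H$. For $\tau \in \RR$, the operator $x^{-i\tau}Px^{i\tau}$ is unitarily equivalent to $P$, and its indicial
operator is
\begin{equation*}
 P_H(\tau) \, = \, \sum_j (D_j + i\tau\beta_j)^*(D_j + i\tau\beta_j) + V\vert_H .
\end{equation*}
It is self-adjoint by the Kato--Rellich theorem, since $\|D_ju\|^2 \le \langle P_Hu, u\rangle + C\|u\|^2$. By
Lemma~\ref{lemma.weyl}, the number $\mu(\tau) := \inf\sigma(P_H(\tau))$ belongs to $\sigma_{\ess}(P)$.

We have $\mu(0) = \lambda_\infty$, and $(\mu(\tau) + \|V\|_\infty)^{1/2}$ is Lipschitz in $\tau$, by the triangle inequality.
Write $E = \sum e_jX_j$. On $H$, we have $\sum e_j\beta_j = 1$, and $\sum e_jD_j$ is multiplication by a bounded function. Hence
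\begin{equation*}
 |\tau|\,\|u\| \, \le \, C\Bigl( \sum_j\|(D_j + i\tau\beta_j)u\| + \|u\| \Bigr) ,
\end{equation*}
so $\mu(\tau) \to \infty$ as $\tau \to \infty$. Thus $[\lambda_\infty, \infty) \subset \sigma_{\ess}(P)$. The other inclusion is
Theorem~\ref{thm.main}.
\end{proof}

\subsection{Comparison with limit operators}
Let $\maG$ be as in Subsection~\ref{ssec.kernels}, and assume now that it is Hausdorff. The operator $P = \Delta + V$ defines an
invariant family of operators $P_x$ on the fibers $\maG_x$. Those with $x \in \pa M$ are its limit operators. The next result needs
amenability for only one measure class on the boundary, so it allows non-amenable behavior on null sets.

\begin{corollary}\label{cor.amenable}
Suppose that, for each hyperface $H$, the groupoid $\maG_{H^\circ}$ with the Lebesgue measure class is an amenable measured groupoid
\cite{ADR}. Then
\begin{equation*}
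 \inf\sigma_{\ess}(P) \, = \, \inf_{x \in \pa M}\,\inf\sigma(P_x) ,
\end{equation*}
and $\pa M$ may be replaced here by any subset of full measure.
\end{corollary}

\begin{proof}
Let $\lambda$ be large. By \cite{vassout}, the space $(P + \lambda)\CIc(\maG)$ is dense in $C^*(\maG)$, and $P + \lambda$ has an
inverse $\maR \in C^*(\maG)$. For $f \in \CIc(\maG)$, we have $\pi_M(Pf) = P\pi_M(f)$. Passing to the boundary as in
\eqref{eq.indicial} gives $\pi_H(Pf) = P_H\pi_H(f)$ on $\CIc(H^\circ)$. So $\pi_H(\maR)$ and $(P_H + \lambda)^{-1}$ agree on the
vectors $\pi_H((P + \lambda)f)u$, which span a dense subspace. They are therefore equal. Likewise, $\pi_M(\maR)$ and the regular
representations $\pi_x(\maR)$ are the resolvents of $P$ and $P_x$.

Since $\maG$ is Hausdorff and $M_0$ is dense, $\pi_M$ is faithful on $C_r^*(\maG)$ \cite{KS}. For $x \in \pa M$, the representation
$\pi_x$ vanishes on the ideal of compact operators $C^*(M_0 \times M_0)$. Hence $\|\pi_x(\maR)\| \le \|\pi_M(\maR)\|_{\ess}$. For an
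amenable measured groupoid, the trivial representation is weakly contained in the regular one \cite[\S6.1]{ADR}. So, by
\eqref{eq.essres},
\begin{equation*}
 \sup_{x \in \pa M}\|\pi_x(\maR)\| \, \le \, \|\pi_M(\maR)\|_{\ess} \, = \, \max_H\|\pi_H(\maR)\| \, \le \,
 \operatorname*{ess\,sup}_{x \in \pa M}\|\pi_x(\maR)\| .
\end{equation*}
All these numbers are therefore equal, which is the assertion.
\end{proof}

\subsection{Two applications to closed manifolds}
Let $Y$ be a closed manifold with a fixed smooth positive density $\mu$. In the next statement, there is no bracket condition on the
vector fields, and their orbits may change completely under perturbation.

\begin{theorem}\label{thm.squares}
The number
\begin{equation*}
 \inf\Bigl\{ \int_Y \Bigl( \sum_{i=1}^k|X_iu|^2 + V|u|^2 \Bigr)\,d\mu \, , \ u \in \CI(Y),\ \int_Y|u|^2d\mu = 1 \Bigr\}
\end{equation*}
depends continuously on the vector fields $X_1, \ldots, X_k$ and the real function $V$, for the $\CI$-topology.
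\end{theorem}

\begin{proof}
The number in question is $\lambda_0(P) = -\log\|e^{-P}\|$, for the symmetric diffusion operator $P = \sum X_i^*X_i + V$. Every
convergent sequence in a Fr\'echet space has a subsequence that lies on a smooth curve, at a convergent sequence of parameter values
\cite[2.8]{KM}. It is thus enough to consider data that depend smoothly on a parameter $b$, which we may take in the circle $S^1$.

Such data define a diffusion operator on $Y \times S^1$ whose stochastic flow preserves each $Y \times \{b\}$. By \eqref{eq.FK} and
Remark~\ref{rem.tight}, the operators $e^{-P_b}$ are norm limits, uniformly in $b$, of families of operators as in
Theorem~\ref{thm.cont}. So $\|e^{-P_b}\|$ is continuous in $b$.
\end{proof}

\begin{corollary}\label{cor.kazhdan}
Let $\Gamma$ be a finitely generated group, and give the space of its actions on $Y$ by $\maC^1$-diffeomorphisms the
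$\maC^1$-topology.
\begin{enumerate}[(i)]
\item The actions for which $L^2(Y)$ has no almost invariant vectors form an open set.
\item If $\Gamma$ has Kazhdan's property $(T)$, then the actions that preserve an absolutely continuous probability measure form an open
and closed set.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T$ be the average of the operators $g^*$ over a finite symmetric generating set that contains the identity. There are almost
invariant vectors exactly when $\|T\| = 1$, and $\|T\|$ is continuous by Theorem~\ref{thm.cont}. This proves (i). If $\Gamma$ has
property $(T)$, there is $c>0$, depending only on the generating set, such that $\|T\| \le 1 - c$ unless there is a non-zero invariant
vector. An invariant half-density $u$ gives the invariant measure $|u|^2$, and the square root of an absolutely continuous invariant
probability measure is an invariant half-density. This proves (ii).
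\end{proof}

Openness in (ii) is a familiar consequence of property $(T)$. It is closedness that requires Theorem~\ref{thm.cont}.

\subsection{Two examples}
The first example shows that limit operators cannot replace the indicial operators in Theorem~\ref{thm.main}. It is a smooth version of a
warped cone \cite{roe, DN}.

\begin{example}\label{ex.warped}
Let $M$ be a manifold with boundary, and let $\maF$ be a foliation of $\pa M$ of codimension $q$. Let $\maV$ consist of the vector fields
whose restrictions to $\pa M$ are tangent to $\maF$. When $\maF$ is given by a fibration, this is the edge structure. Near the boundary,
take the metric
\begin{equation*}
 x^{-2}(dx^2 + g_\perp) + g_{\maF} ,
\end{equation*}
where $g_\perp + g_{\maF}$ is a metric on $\pa M$, split into its normal and leafwise parts. The indicial operator of $\Delta$ is $q^2/4 +
d_{\maF}^*d_{\maF}$, where $d_{\maF}$ is the leafwise differential. The constants show that its lowest spectral value is $q^2/4$. So
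$\sigma_{\ess}(\Delta) = [q^2/4, \infty)$, by Corollary~\ref{cor.edge}.

Now let $\Gamma$ be a torsion free cocompact Fuchsian group that embeds in $SU(2) = S^3$. An arithmetic group over a real quadratic field
will do, by Galois conjugation. Let $M = H \times [0, 1]$, where $H = (\HH^2 \times S^3)/\Gamma$ is foliated by the images of the
hyperbolic planes, and let $g_\perp$ be the round metric. Since $\Gamma$ acts freely and isometrically on $S^3$, every limit operator of
$\Delta$ is the Laplacian of $\HH^2 \times \HH^4$. Its spectrum is $[\frac14 + \frac94, \infty) = [\frac52, \infty)$. However,
$\sigma_{\ess}(\Delta) = [\frac94, \infty)$.
\end{example}

The second example shows why one cannot argue by taking weak limits of the measures $|u|^2$.

\begin{example}\label{ex.sl2}
Let $SL_2(\RR)$ act on the sphere $S^2$ of rays in $\RR^2 \oplus \RR$. Let $X_1, X_2, X_3$ be the vector fields given by a basis of its Lie
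algebra. The representation on $L^2(S^2)$ is the sum of two copies of $L^2(\RR^2)$. The latter is induced from an amenable subgroup, so it
has no almost invariant vectors. Hence $P = -\sum\maL_{X_i}^2$ has $\lambda_0(P) > 0$. Yet the Dirac mass at a pole is invariant, so it has
zero energy. Weak compactness alone would thus allow the ground states of small perturbations of $P$ to concentrate at the pole with energies
tending to zero. Theorem~\ref{thm.squares} shows that this does not happen.
\end{example}

\end{document}
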